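# Integer Lattice Gases That Relax to Bose-Einstein Equilibrium

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*We construct a deterministic, reversible, energy-conserving integer lattice gas and prove that it relaxes to Bose-Einstein statistics. The cells start independent and identically distributed, with an arbitrary photon content of finite energy variance. The whole state converges locally to the Gibbs state of the same energy, and a quadratic density of modes gives Planck's law. A version with 144 states per cell relaxes to its Gibbs state from every Bernoulli measure of full support.*

**Keywords**: cellular automata, lattice gases, approach to equilibrium, quantum statistics

**AMS Subject Classification**: 82C20, 37B15, 82B10, 60K35

## 1. INTRODUCTION

A reversible cellular automaton (CA) is one of the simplest settings in which to ask why an isolated system comes to equilibrium. Lattice gases, beginning with the HPP model [7], add conserved particles to this setting. Integer lattice gases [1] allow many particles in each direction, so their occupation numbers can be compared with those of bosons.

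Khaneles [13] simulated an integer version of HPP gas (IHPP) and observed the distribution of a single Planck oscillator. He asked whether a deterministic rule could share energy among infinitely many modes and produce Bose-Einstein statistics. The relaxation of even one mode was left unproved.

Proofs of relaxation from general initial states are known mainly for additive CA. They begin with Miyamoto [18] and Lind [17], and convergence along all times was first obtained in [8]. The limit in these results is the uniform measure, that is, infinite temperature. The same is true of recent theorems on Clifford and Gaussian quantum automata [11, 6]. In the presence of a conservation law, relaxation has been established for special initial states of the integrable Rule 54 [15] and for a nearly free quantum chain [19]. Kari and Taati [12] formulated randomization within an energy level and asked for non-algebraic randomizing CA, with or without conservation laws. For the standard energy-conserving candidate, Q2R, the evidence is numerical [20].

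In this paper we answer the question of [13] with an explicit automaton and a convergence theorem. To our knowledge, it is the first reversible CA with a conserved energy that is proved to reach its Gibbs state from general Bernoulli states. The automaton differs from IHPP gas, whose relaxation remains open. Appendix A finds the stationary product states of IHPP gas and corrects the empirical formula of [13].

Several ingredients are borrowed. Scatterers that arrive from a transverse direction appear in Lefevere's extension [16] of the Kac ring [10], and energy driven by chaotic variables appears in [2]. Both [16] and [2] prove diffusion. Our scatterers evolve by the automaton $F_2$ of [8]. The passage from entropy production through exchangeability to Gibbs states comes from stochastic dynamics [9, 5].

Three difficulties remain after these borrowings. The scatterers themselves start far from equilibrium. They are reused throughout the lattice. Finally, the energy could escape to high frequencies or collect in rare regions.

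## 2. PHASE-CONTROLLED LATTICE GAS

### The Lattice

The cells are the points $(x,y,z)$ of $\mathbb Z^3$. A *line* is a set of cells with fixed $(y,z)$. We call $z$ the *height*.

### The Cell State

A cell has a left *register* $a$, a right register $b$, and two *phases* $u,v\in\mathbb F_2^k$. A register takes values in a countable set $S$ and has an integer energy $E(a)\ge0$. Phases carry no energy. We treat two choices of $S$ together.

**Photon gas.** There are $g(s)$ *modes* $m=(s,l)$, $0\le l<g(s)$, of each energy $s=1,2,\dots$. We assume that $g(1)=1$ and that, for some positive integer $C$,

$$g(s)\le C\min\{g(\lfloor s/2\rfloor),\,g(\lceil s/2\rceil)\}\qquad(s\ge2).\tag{1}$$

In particular, $g$ grows at most polynomially. A register holds occupation numbers $a_m\ge0$, finitely many of them nonzero, and $E(a)=\sum_{m=(s,l)}s\,a_m$. The blackbody case is $g(s)=s^2$, with $C=9$. A single oscillator is the case $g(s)=0$ for $s\ge2$.

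**Bounded gas.** Here $S=\{0,\dots,M\}$ with $M\ge2$, and $E(a)=a$.

### The Collisions

A *collision* is a bijection of $S^2$ that conserves $E(a)+E(b)$. The photon gas uses the following finite list.

1. The *exchange* $\sigma(a,b)=(b,a)$.

2. The *odometer* $O$. Order the modes lexicographically. If $b\ne0$, move one photon of the first mode occupied in $b$ from $b$ to $a$, and move all photons of earlier modes from $a$ to $b$. If $b=0$, move everything to $b$. This is mixed-radix counting, so $O$ cycles through all divisions of $a+b$ between the two registers.

3. The *half-turn* $U$. If the two registers hold $N$ photons of energy 1, of which $n$ are in $a$, replace $n$ by $n+\lceil N/2\rceil$ modulo $N+1$.

4. The *splittings* $T_1,\dots,T_K$ and $T_1\sigma,\dots,T_K\sigma$, where $K=6C$.

To define the splittings, give each mode $m=(s,l)$ with $s\ge2$ two *daughters*

$$m^-=\big(\lfloor s/2\rfloor,\ l\bmod g(\lfloor s/2\rfloor)\big),\qquad m^+=\big(\lceil s/2\rceil,\ l\bmod g(\lceil s/2\rceil)\big).$$

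Associate with $m$ the three variables $(a_m,a_{m^-},b_{m^+})$. By (1), each daughter map is at most $2C$-to-one. A triple therefore shares a variable with at most $2(2C-1)+2C+1=K-1$ others. Color the modes greedily with $K$ colors, so that triples of one color are disjoint. On every triple of color $i$, the map $T_i$ acts by

$$(n,p,p')\mapsto(w,\ p-w+n,\ p'-w+n),\qquad w=\min(p,p').\tag{2}$$

Thus $n$ photons split while $w$ pairs of daughters merge. The map (2) is an energy-conserving involution. It is the minimum rule of IHPP gas applied across frequencies, and it is also the local map of the ultra-discrete Toda lattice [3].

The bounded gas uses only $\sigma$ and $O$. There we set $O(a,b)=(a+1,b-1)$ if $a<M$ and $b>0$, and $O(a,b)=(b,a)$ otherwise.

We arrange the list in a table $\gamma_{\theta\theta'}$, with $\theta,\theta'\in\mathbb F_2^k$ read as binary numbers. Assign members of the list to the pairs $\theta<\theta'$ so that every member is used and $\gamma_{01}=\sigma$. Complete the table by

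$$\gamma_{\theta\theta}=\mathrm{id},\qquad \gamma_{\theta'\theta}=\sigma\circ\gamma_{\theta\theta'}\quad(\theta\ne\theta').\tag{3}$$

The second relation is von Neumann's way of making a fair choice with biased coins [21].

In the blackbody case the list has $2K+3=111\le\binom{16}{2}$ members. So $k=4$ suffices, which is one byte of phases per cell. For the bounded gas $k=2$ suffices, and $M=2$ gives $9\cdot16=144$ cell states.

### The Rule

One time step consists of three operations.

1. **Collision.** In each cell apply $\gamma_{\theta\theta'}$ to $(a,b)$, where $\theta=u(x,y,z)$ and $\theta'=u(x+1,y,z)$.

2. **Streaming.** Exchange the contents of $b(x,y,z)$ and $a(x+1,y,z)$.

3. **Phase motion.** Set

$$u_{t+1}(x,y,z)=v_t(x,y,z-1)+u_t(x,y+1,z-1),\qquad v_{t+1}(x,y,z)=u_t(x,y,z-1).\tag{4}$$

With this streaming, $\sigma$ describes free flight and the identity describes reflection.

## 3. PHASE-CONTROLLED GAS FEATURES

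The rule is deterministic and local, and it is the same in all cells at all times. Each operation has a local inverse, so the automaton is reversible. Energy is conserved. The rule contains no temperature parameter.

The Gibbs law of a register is

$$\nu_q(a)=q^{E(a)}/Z(q).$$

For photons, $0\le q<1$ and $Z(q)=\prod_s(1-q^s)^{-g(s)}$. For the bounded gas, $0\le q\le\infty$, and the endpoints are the point masses at $0$ and $M$. The mean energy $\rho(q)$ is continuous and strictly increasing. Its range is $[0,\infty)$ for photons and $[0,M]$ for the bounded gas.

**Initialization**

Randomness enters only at time zero. We call an initial state *admissible* if:

1. the cells are independent and identically distributed;
2. every value of the phase pair $(u,v)$ has positive probability;
3. the energy of a cell has finite variance.

Any dependence within a cell is allowed. For example, all registers may hold the same photons while the phases are zero with probability close to one. The initial entropy per cell can thus be arbitrarily small. Put $\rho=\frac12\mathbb E[E(a)+E(b)]$.

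**Occupation Number Distribution**

**Theorem.** *Start either gas from an admissible state, and define $q$ by $\rho(q)=\rho$. As $t\to\infty$, the law of any finite set of cells converges in total variation. In the limit all registers and phase bits are independent, the registers have law $\nu_q$, and the bits are unbiased. The mean occupation numbers converge as well.*

For photons, let $\varepsilon_0$ be the unit of energy and write $q=e^{-\varepsilon_0/k_BT}$. The modes become independent, and a mode $m$ of energy $s$ satisfies

$$\mathbb P(a_m=n)\to(1-q^s)q^{sn},\qquad \mathbb E\,a_m\to\frac1{e^{s\varepsilon_0/k_BT}-1}.\tag{5}$$

This is the Bose-Einstein distribution with a common temperature and zero chemical potential. When $g(s)=s^2$, the mean energy per register at frequency $s$ tends to Planck's expression

$$\frac{\varepsilon_0\,s^3}{e^{s\varepsilon_0/k_BT}-1}.\tag{6}$$

The theorem also describes histograms taken from a single evolution.

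**Corollary.** *For almost every initial configuration, the spatial frequency of each finite pattern exists at all times and tends to its equilibrium probability. On a torus of side $N\ge3t$, these frequencies converge in mean to the same values as $t\to\infty$.*

*Proof.* The state at time $t$ is a translation-invariant local function of independent cells. By the ergodic theorem, frequencies almost surely equal probabilities, simultaneously for the countably many times and patterns. This gives the first claim.

For fixed $R$ and large $t$, a cube of side $R$ has the same law on the torus as in $\mathbb Z^3$. The torus frequency is an average of cube frequencies, so its mean absolute error is at most that of one cube. By the theorem, the limit of the latter is $O(R^{-3/2})$. Let $R\to\infty$. ∎

## 4. DERIVATION OF BOSE-EINSTEIN STATISTICS

We first study the collisions and the phases separately. We then bound the energy fluctuations and the entropy production, and use these bounds to identify the limit.

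**Two Properties of the Collisions**

**Lemma 1.** *There is $c\in(0,1]$ with the following property. If $E(a)+E(b)=2h$, then some collision in the list leaves energy at least $ch-1$ in each register.*

*Proof.* For the bounded gas take $c=1/M$, so that $ch-1\le0$.

For photons take $c=1/(4K+2)$. Divide the photons into $2K+1$ groups: those of energy 1, those of color $i$ in $a$, and those of color $i$ in $b$. Some group has energy at least $4ch$.

Suppose it is color $i$ in $a$. After (2), both daughters in each triple have occupation at least $n$. Each daughter has at least a third of its parent's energy. So $T_i$ leaves at least $4ch/3$ in each register. For color $i$ in $b$, use $T_i\sigma$.

Otherwise there are $N\ge4ch$ photons of energy 1, of which $n$ are in $a$. If $N/4\le n\le3N/4$, use $\sigma$. If $n<N/4$, then $U$ sends $n$ into $[N/2,\,3N/4+1/2]$. If $n>3N/4$, then $U$ sends $n$ into $[N/4-1,\,N/2]$. In each case both registers receive at least $N/4-1$. ∎

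**Lemma 2.** *If $\pi$ is a probability law on $S$ and every collision in the list preserves $\pi\otimes\pi$, then $\pi=\nu_q$ for some $q$.*

*Proof.* For photons, the odometer gives $\pi(a)\pi(b)=\pi(a+b)\pi(0)$. Taking $a=b$ in the support shows that $\pi(0)>0$. Hence $\pi(a)=\pi(0)\prod_m q_m^{a_m}$ for some $q_m\ge0$. Splitting a lone photon gives $q_m=q_{m^-}q_{m^+}$. There is only one mode of energy 1, so induction gives $q_m=q^s$ for $m=(s,l)$. Summability forces $q<1$.

For the bounded gas, $\pi(a)\pi(b)$ depends only on $a+b$. In particular $\pi(a)^2=\pi(a-1)\pi(a+1)$ for $0<a<M$. If an interior value has positive mass, then all values do, and their successive ratios are equal. Otherwise $\pi(0)\pi(M)=\pi(1)\pi(M-1)=0$, and $\pi$ is $\nu_0$ or $\nu_\infty$. ∎

**The Phases**

The *row* $(x,\zeta)$ consists of the phases initially at the cells $(x,y,\zeta)$, $y\in\mathbb Z$. It rises by one cell per step and evolves independently of everything else. At time $t$, the phases of cell $(x,y,z)$ belong to row $(x,z-t)$.

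Consider one of the $k$ bit positions. Represent the linear functional $\sum_y[f_{1,y}u(y)+f_{2,y}v(y)]$ of a row by the pair $f=(f_1,f_2)$, where $f_i=\sum_yf_{i,y}\xi^y\in\mathbb F_2[\xi,\xi^{-1}]$. By (4), the value of $f$ after a step equals the value before the step of

$$Lf=(\xi f_1+f_2,\ f_1).$$

Part (i) of the next lemma is due to [8]. We give a short proof that also yields part (ii).

**Lemma 3.** *(i) The law of any finite part of a row tends to the uniform law. (ii) The functionals $L^z(\xi^y,0)$, for $y\in\mathbb Z$ and $z\ge0$, are nonzero and pairwise distinct.*

*Proof.* Substitution shows that $Q(f)=f_1^2+\xi f_1f_2+f_2^2$ satisfies $Q(Lf)=Q(f)$. Also $Q(f)\neq0$ for $f\ne0$. Indeed, by the rational root theorem, the only possible root of $X^2+\xi X+1$ in $\mathbb F_2(\xi)$ is 1, and 1 is not a root.

Next, $\det L=1$, so $\det(L^n+I)=\operatorname{tr}L^n$. The trace has degree $n$ for $n\ge1$, because $\operatorname{tr}L^0=0$, $\operatorname{tr}L=\xi$ and $\operatorname{tr}L^{n+1}=\xi\operatorname{tr}L^n+\operatorname{tr}L^{n-1}$. Hence no nonzero $f$ is periodic under $L$. Part (ii) follows: the value $Q=\xi^{2y}$ determines $y$, and aperiodicity then determines $z$.

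We claim that for $f\ne0$ the number of sites in the support of $L^tf$ tends to infinity. Suppose not. Pass to a subsequence on which the number of sites and their coefficients are fixed, and each gap between successive sites is either constant or tends to infinity.

The rightmost cluster of sites is then $\xi^{n_t}f^*$ with a fixed $f^*\neq0$, and its distance from any remaining sites diverges. For large $t$ this gives

$$\deg Q(f)=\deg Q(L^tf)=2n_t+\deg Q(f^*).$$

So $n_t$ is bounded. The same argument with lowest degrees bounds the position of the leftmost cluster. The subsequence therefore takes finitely many values. Since $L$ is invertible, $f$ is periodic, which is a contradiction.

The expectation of a nontrivial character of the row at time $t$ factors over the initial cells. By admissibility, each nontrivial factor has modulus at most a fixed number below one. By the claim, the number of such factors diverges. All nontrivial Fourier coefficients thus tend to zero, which proves (i). ∎

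**Energy Fluctuations**

The registers of a line form two *strands*

$$\dots,\ a(x),\ b(x),\ a(x+2),\ b(x+2),\ \dots,$$

one for each parity of $x$. Streaming carries each strand onto the other and preserves the order of its entries. Two consecutive entries are either about to collide or have just collided.

Write $E_i$ for the energies along a strand. Energy conservation and translation invariance give $\mathbb E(E_i+E_{i+1})=2\rho$ at all times.

The next estimate prevents both the escape of energy and its separation into hot and cold regions. As in the stochastic model of [14], it uses a linear equation for the conditional mean energy.

**Lemma 4.** *There are $t_0$ and $\kappa<\infty$ such that, for all $t\ge t_0$, every strand and every finitely supported real sequence $\varphi$,*

$$\operatorname{Var}\Big(\sum_i\varphi_iE_i\Big)\le\kappa\sum_i\varphi_i^2.\tag{7}$$

*Proof.* At time $t\ge1$, the registers of a line at height $z$ depend only on initial cells at heights greater than $z-t$. The phases now on that line come from the rows $(x,z-t)$. These phases are therefore independent and identically distributed in $x$, and independent of the registers.

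The collisions within one strand use disjoint pairs of phases, so they are mutually independent. By Lemma 3(i), there is $t_0\ge1$ from which on every pair $(\theta,\theta')$ has probability at least $\delta=4^{-k}/2$.

At time $t_0$ the energies have finite variance and a finite range of dependence. So (7) holds at that time for some $\kappa$. Enlarge $\kappa$ so that

$$\delta c\kappa/2\ge\rho^2+\rho.\tag{8}$$

We show that one step preserves (7).

For a colliding pair put $h=(E_i+E_{i+1})/2$ and $d=(E_i-E_{i+1})/2$. The collision fixes $h$ and changes $d$ to some $d'$, with $|d|,|d'|\le h$. Let $r=\mathbb P(\theta=\theta')$, and note that $r\le1-\delta$. Let $\mathcal F$ denote the registers of the strand before the collision.

For $\theta\ne\theta'$, the pairs $(\theta,\theta')$ and $(\theta',\theta)$ are equally likely. By (3) they give opposite values of $d'$. Hence

$$\mathbb E(d'\mid\mathcal F)=rd.\tag{9}$$

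The quantity $h^2-d'^2$ is the product of the two outgoing energies. By Lemma 1 it is at least $h(ch-1)$ with conditional probability at least $\delta$. Therefore

$$\operatorname{Var}(d'\mid\mathcal F)\le rd^2+(1-r)h^2-\delta h(ch-1)-r^2d^2\le(1-r^2-\delta c)h^2+\delta h.$$

The coefficient of $h^2$ lies in $[0,1]$. We have $\mathbb Eh=\rho$, and (7) gives $\mathbb Eh^2\le\kappa/2+\rho^2$. With (8), this yields

$$\mathbb E\operatorname{Var}(d'\mid\mathcal F)\le(1-r^2)\kappa/2.\tag{10}$$

Let $E_i'$ be the outgoing energies. By (9), the conditional mean of $\sum\varphi_iE_i'$ is $\sum\psi_iE_i$, where on each colliding pair

$$\psi_i+\psi_{i+1}=\varphi_i+\varphi_{i+1},\qquad\psi_i-\psi_{i+1}=r(\varphi_i-\varphi_{i+1}).$$

The law of total variance, with (7) applied to $\psi$ and with (10), now gives

$$\operatorname{Var}\Big(\sum\varphi_iE_i'\Big)\le\kappa\sum\psi_i^2+\frac{(1-r^2)\kappa}2\sum_{\rm pairs}(\varphi_i-\varphi_{i+1})^2=\kappa\sum\varphi_i^2.$$

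Streaming only relabels the entries, so the induction is complete. ∎

**Entropy Production**

Different lines use the same rows, so they must be studied together. Fix $R$, and let $\Lambda$ be the set of lines with $0\le y,z\le R$. We observe these lines at staggered times, each just before it meets the same rows. For $j\ge1$ put

$$X_j(x)=\big((a,b)_{j+z}(x,y,z)\big)_{(y,z)\in\Lambda},\qquad \omega_j(x)=\big(u_{j+z}(x,y,z)\big)_{(y,z)\in\Lambda}.$$

The sequence $X_j$ is stationary in $x$ and depends only on initial cells at heights greater than $-j$. The *control* $\omega_j(x)$ depends only on row $(x,-j)$. Thus the controls are independent and identically distributed in $x$, and independent of $X_j$. The collisions they select turn $X_j$ into a sequence $X_j'$, and streaming turns $X_j'$ into $X_{j+1}$.

In each bit position, $\omega_j(x)$ is obtained by applying the functionals $L^z(\xi^y,0)$ to its row at time $j$. Let $V\subset\mathbb F_2^\Lambda$ be the image of this linear map, which does not depend on $j$. Lemma 3 gives two facts:

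* The law of $\omega_j(x)$ tends to the uniform law on $V^k$.
* No coordinate vanishes identically on $V$, and no two coordinates agree identically on $V$.

For $\alpha,\beta\in V^k$, let $\Gamma_{\alpha\beta}$ denote the simultaneous application of $\gamma_{\alpha_\lambda\beta_\lambda}$ on every line $\lambda\in\Lambda$.

The laws of $X_j$ are tight, since mean energies are bounded and each energy level is finite. Let $\mu$ be any limit point as $j\to\infty$.

**Lemma 5.** *Choose a parity and two consecutive positions in the strands of that parity. Applying any $\Gamma_{\alpha\beta}$ at these positions preserves $\mu$.*

*Proof.* Let $H$ denote Shannon entropy. A register has mean energy at most $2\rho$. By Gibbs' inequality its entropy is at most $\log Z(1/2)+2\rho\log2$. Hence the entropy per site

$$\eta_j=\lim_{n\to\infty}H(X_j[1,n])/n$$

is bounded uniformly in $j$. Streaming replaces only $2|\Lambda|$ registers of a block, so $X_j'$ has entropy per site $\eta_{j+1}$.

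Given the controls, the collisions act bijectively on a block. The entropy gained by the block is therefore a mutual information:

$$I_j(n):=H(X_j'[1,n])-H(X_j[1,n])=I\big(X_j'[1,n];\ \omega_j[1,n+1]\big).$$

For independent $B_1,\dots,B_N$ and any $A$, the chain rule gives $I(A;B_1,\dots,B_N)\ge\sum_iI(A;B_i)$. Applied to disjoint blocks of $n+1$ controls, this gives $I_j(N(n+1))\ge N I_j(n)$. Letting $N\to\infty$, we obtain

$$0\le I_j(n)\le(n+1)(\eta_{j+1}-\eta_j).$$

The right side is summable in $j$, so $I_j(n)\to0$ for each $n$.

Let $P_j$ and $P_j'$ be the laws of $X_j[1,n]$ and $X_j'[1,n]$. For a string $w\in(V^k)^{n+1}$, let $G_w$ be the collisions it selects. For large $j$, every such string has probability bounded away from zero. Pinsker's inequality then gives

$$\|G_wP_j-P_j'\|_{\rm TV}\to0\quad\text{for every }w.$$

A constant string selects the identity, so $\|P_j-P_j'\|_{\rm TV}\to0$. A string $(\alpha,\dots,\alpha,\beta,\dots,\beta)$ selects $\Gamma_{\alpha\beta}$ in one cell and the identity elsewhere. So both $P_j$ and $P_j'$ are asymptotically invariant under $\Gamma_{\alpha\beta}$ in any one cell.

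The statement for $P_j$ covers the pairs of $X_j$ that are about to collide. The statement for $P_{j-1}'$ covers the pairs that have just collided. Since $n$ is arbitrary and the laws are stationary, the lemma follows. ∎

**Identification of the Limit**

**Lemma 6.** *Under $\mu$, all registers are independent with law $\nu_q$, where $\rho(q)=\rho$.*

*Proof.* First consider one strand, on a line $\lambda$. The pair $(\alpha_\lambda,\beta_\lambda)$ takes all possible values. By Lemma 5, the law of the strand is invariant under every collision in the list, at any two consecutive positions.

Invariance under $\sigma$ makes the strand exchangeable. By de Finetti's theorem, its entries are conditionally independent given their limiting empirical law $\pi$, and have that law. A collision at two positions does not change $\pi$, so it preserves the conditional law $\pi\otimes\pi$ almost surely. Lemma 2 gives $\pi=\nu_{\tilde q}$, where $\tilde q$ may be random.

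By (7) and Fatou's lemma,

$$\mathbb E_\mu\Big(\frac1{2n}\sum_{i=1}^{2n}E_i-\rho\Big)^2\le\frac{\kappa}{2n}.$$

These averages converge almost surely to $\rho(\tilde q)$. Hence $\tilde q=q$ almost surely, and the strand has the required product law.

It remains to show that different strands are independent. Fix a parity. For $A\subset\Lambda$ and a finite permutation $\tau$ of strand positions, let $\tau^A$ apply $\tau$ to the strands of that parity on all lines in $A$. Call $A$ *free* if $\tau^A$ preserves $\mu$ for every even $\tau$.

The support of each $w\in V$ is free. To see this, take $\alpha=0$, and let $\beta$ equal $w$ in the lowest bit position and zero in the others. Since $\gamma_{01}=\sigma$ and $\gamma_{00}=\mathrm{id}$, Lemma 5 supplies all adjacent transpositions on that support.

If $A$ and $B$ are free, then so is $A\cap B$. Indeed,

$$[\tau_1^A,\tau_2^B]=[\tau_1,\tau_2]^{A\cap B},$$

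and the group of even finite permutations is generated by its commutators. The set $A\setminus B$ is then free too, because $\tau^{A\setminus B}=\tau^A(\tau^{-1})^{A\cap B}$. The supports of vectors in $V$ cover $\Lambda$ and separate its points. Intersections and differences therefore show that every single line is free.

Now let $f$ be a bounded local function of one strand, and let $F$ be a bounded local function of all the others. An even permutation of that strand turns $f$ into any translate $f_i$ and leaves $F$ unchanged. So $\mathbb E_\mu(fF)=\mathbb E_\mu(f_iF)$. Average over disjoint translates and apply the law of large numbers on the strand. This gives $\mathbb E_\mu(fF)=\mathbb E_\mu f\;\mathbb E_\mu F$. Each strand is thus independent of all the others together. ∎

**Proof of the Theorem**

By tightness and Lemma 6, $X_j$ converges to the product of the laws $\nu_q$. On a finite window this convergence holds in total variation, because the state space is countable.

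Consider the cube $[0,R]^3$ at time $t$, and put $j=t-R$. Let $\mathcal G$ be generated by the rows of initial height at most $-j$. Then $\mathcal G$ is independent of $X_j$. It determines the phases in the cube at time $t$. It also determines every collision needed to advance a line $(y,z)\in\Lambda$ from time $j+z$ to time $t$, which takes at most $R$ steps.

Streaming and every fixed choice of collisions preserve the product of the laws $\nu_q$. Consider the conditional law, given $\mathcal G$, of the registers in the cube at time $t$. Its total variation distance from the product law is at most that of $X_j[-R,2R]$. This bound does not depend on $\mathcal G$ and tends to zero.

The registers in the cube therefore approach the product law and become independent of the phases. The phases become uniform by Lemma 3(i) and the independence of rows. By translation invariance, the same holds for any finite set of cells.

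Finally, (7) bounds the second moment of the energy of a register uniformly in time. Occupation numbers are therefore uniformly integrable, and their means converge. ∎

## 5. PROSPECTIVE DEVELOPMENT

Energy in this gas travels only along $x$. Each line conserves its own energy, much as each line of HPP gas conserves its own momentum. The lines reach a common temperature because they start with a common energy density. Transport in all directions would let energy meet rows that had already influenced it, and Lemmas 4 and 5 would lose the independence they rely on. Removing this restriction is the natural next problem.

The proof gives no relaxation time. The density of modes $g(s)$ is supplied to the rule and is not derived from a wave equation. It would also be interesting to dispense with the phases, as a proof for IHPP gas would have to do.

## 6. CONCLUSION

A local, deterministic and reversible rule can produce Bose-Einstein statistics. Infinitely many modes require only a finite list of collisions, and in the blackbody case one byte per cell is enough to select among them. From every admissible state, the modes reach a common temperature fixed by the initial energy. The bounded version shows that a finite-state reversible CA can randomize within an energy level.

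## APPENDIX A: STATIONARY PRODUCT STATES OF IHPP GAS

An IHPP cell holds integers $n_1,n_2,n_3,n_4$ for the directions $+x,-x,+y,-y$. Its collision keeps the differences $D=n_1-n_2$ and $D'=n_3-n_4$, and exchanges the minima $W=\min(n_1,n_2)$ and $W'=\min(n_3,n_4)$. Each integer then moves one cell in its direction.

We use Ferguson's theorem [4], which was applied to related maps in [3]. It states that, for two independent nonconstant discrete random variables, the minimum is independent of the difference exactly when both variables are geometric with a common location and step.

**Proposition.** *Let all the integers be independent, with laws depending only on direction. This state is stationary exactly when one of the following holds:*

1. *$W$ and $W'$ are almost surely equal to the same constant.*
2. *For some integers $n_0$ and $\Delta\ge1$,*
$$\mathbb P(n_i=n_0+\Delta l)=(1-q_i)q_i^{\,l},\qquad l\ge0,$$
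*where $0<q_i<1$ and $q_1q_2=q_3q_4$.*

*Proof.* Streaming is invertible and preserves such product states. So the state is stationary exactly when the collision preserves the law of one cell. In case 1 the collision does nothing. In case 2 it preserves both the support and the weight $\prod_iq_i^{(n_i-n_0)/\Delta}$.

Conversely, stationarity gives $(D,W)$ the same law as $(D,W')$. Hence $W$ is independent of $D$ and has the same law as $W'$. Likewise $W'$ is independent of $D'$.

If $W$ is constant, we are in case 1. Otherwise no $n_i$ is constant. Indeed, a constant $n_i$ would make the corresponding minimum a function of the difference, and independence would force that minimum to be constant. Ferguson's theorem now applies to both pairs. The two minima are geometric with ratios $q_1q_2$ and $q_3q_4$, and equality of their laws gives case 2. ∎

In case 2 with zero mean momentum, all four ratios coincide. If the mean occupation number is $\bar n$, then

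$$\mathbb P(n_i=n_0+\Delta l)=\frac{\Delta}{\bar n-n_0+\Delta}\left(\frac{\bar n-n_0}{\bar n-n_0+\Delta}\right)^{l}.\tag{A.1}$$

For $\Delta=1$ this agrees with the empirical formula (1) of [13]. That formula assigns the probability $\Delta(1-p)p^{\Delta l}$, where $p=(\bar n-n_0)/(\bar n-n_0+1)$. For $\Delta>1$ these probabilities sum to more than one, and (A.1) is the exact replacement.
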